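\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TR}{\mathrm{TR}}
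\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Curves on $p$-adic Tate twists over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the complex of $p$-typical curves on the $p$-adic Tate twists of an arbitrary animated ring. Over any base ring, it has a finite filtration whose graded pieces are animated relative de Rham--Witt forms with coefficients in the curves of the base. Over a perfect base a single piece survives, which extends a theorem of Devalapurkar--Mondal to all animated $\F_p$-algebras. Among quasisyntomic rings, we prove that this collapse occurs only in characteristic $p$, and that it occurs for all algebras only over a perfect base.
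\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. The formal groups that Artin and Mazur \cite{AM} attach to a smooth proper variety of characteristic $p$ have Witt vector cohomology as their module of $p$-typical curves, so they detect the slopes in $[0,1)$ of crystalline cohomology. Artin and Mazur asked for functors whose curves detect the remaining slopes. Following Bloch's work on curves in $K$-theory \cite{Bloch}, Devalapurkar and Mondal \cite{DM} showed that the Tate twists $\Z_p(n)$ of \cite{BMS} have this property. Put
\[
C(\Z_p(n)[n]_S):=\fib\Big(\varprojlim_k\Z_p(n)(S[t]/t^k)[n]\to\Z_p(n)(S)[n]\Big),
\]
and let $I_p$ be the set of positive integers prime to $p$. Their theorem says that, for a quasisyntomic $\F_p$-algebra $S$,
\begin{equation}\label{DM}
C(\Z_p(n)[n]_S)\simeq\prod_{I_p}\LL W\Omega^{n-1}_S .
\end{equation}

The left side is defined for every animated ring. At the level of spectra, it is known in this generality that curves on $K$-theory give topological restriction homology $\TR$ \cite{Hes96,McC}. Riggenbach \cite{Rig} expressed the Tate twists of truncated polynomial algebras through prismatic cohomology, with explicit answers over perfectoid rings and number rings; see also \cite{Bou}. Andriopoulos \cite{And} studied the motivic filtration on $\TR^r$ and its relation to de Rham--Witt forms, and Zhang \cite{Zha} treats de Rham--Witt cohomology in characteristic $p$ by means of stacks. We know of no earlier description of curves in terms of de Rham--Witt forms that applies to all rings.

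This paper gives such a description, in all degrees and over any base, and determines when it reduces to \eqref{DM}. It has two ingredients. The first is the complex $\D^q_r(S)$ of $p$-typical curves of length $r$ on $\Z_p(q+1)[q+1]$. This is the part of $\Z_p(q+1)(S[t])[q+1]$ of weights $1,p,\dots,p^{r-1}$ in $t$ (Construction \ref{weights}). We put $\D^q(S)=\varprojlim_r\D^q_r(S)$. For a ring $A$, the $\D^q_r(A)$ with their operators $R,F,V$ form a complex of \emph{Witt modules} over $A$. The second ingredient is a version $\LL W_r\Omega^j_{S/A}(N)$ of the animated relative de Rham--Witt forms of Langer--Zink \cite{LZ}, with coefficients in such a complex $N$ (Construction \ref{derived}). Its definition is purely algebraic.

\begin{theorem}\label{main}
Let $A$ be any $\Z_{(p)}$-algebra, let $S$ be any animated $A$-algebra, and let $q\ge0$.
\begin{enumerate}
\item There is a natural isomorphism $C(\Z_p(q+1)[q+1]_S)\simeq\prod_{I_p}\D^q(S)$, induced by an isomorphism of pro-objects.
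\item For every $r\geq1$ there is a filtration $0=G^{q+1}\to G^q\to\dots\to G^0=\D^q_r(S)$, natural in $A\to S$ and compatible with $R$, $F$ and $V$, such that
\[
G^a/G^{a+1}\simeq\LL W_r\Omega^{q-a}_{S/A}\big(\D^a_\bullet(A)\big).
\]
In particular, $G^0/G^1\simeq\LL W_r\Omega^q_{S/A}$.
\end{enumerate}
\end{theorem}

We write $\gamma\colon\D^q_r(S)\to\LL W_r\Omega^q_{S/A}$ for the projection, and also for its limit over $r$. The Tate twists of $S$ depend only on its $p$-completion, so the base $A=\Z_{(p)}$ covers all rings. In this case the coefficients are the finite groups $M^a_s=\TR^s_{2a-1}(\Z;\Z_p)$, which have order $p^{s(s-1)/2+s\,v_p(a)}$ by \cite{AGH}.

\begin{corollary}\label{overZ}
For every animated $\Z_{(p)}$-algebra $S$, the fiber of $\gamma\colon\D^q_r(S)\to\LL W_r\Omega^q_{S/\Z_{(p)}}$ has a natural finite filtration with graded pieces
\[
\LL W_r\Omega^{q-a}_{S/\Z_{(p)}}(M^a)[a-1],\qquad 1\le a\le q .
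\]
\end{corollary}

At the other extreme, the coefficients with $a\geq 1$ are pro-zero over a perfect base.

\begin{corollary}\label{perfect}
Let $A$ be a perfect $\F_p$-algebra and $S$ any animated $A$-algebra. Then $\gamma$ is an isomorphism of pro-objects. More precisely, on its fiber the restriction from length $2^qr$ to length $r$ is null. In particular, \eqref{DM} holds for all animated $\F_p$-algebras.
\end{corollary}

One might hope that $\gamma$ is still an isomorphism, in the limit, for some rings of mixed characteristic or over some well chosen base. For quasisyntomic rings this never happens.

\begin{theorem}\label{sharp}
Let $A$ be a $\Z_{(p)}$-algebra.
\begin{enumerate}
\item Let $S$ be an $A$-algebra which is a quasisyntomic ring. If $\gamma\colon\D^{p-1}(S)\to\LL W\Omega^{p-1}_{S/A}$ is an isomorphism, then $p=0$ in $S$.
\item Suppose that $A$ is quasisyntomic. Then $\gamma\colon\D^q(S)\to\LL W\Omega^q_{S/A}$ is an isomorphism for all $q$ and all $A$-algebras $S$ if and only if $A$ is a perfect $\F_p$-algebra.
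\end{enumerate}
\end{theorem}

\begin{remark}
For $r=1$ one has $M^a_1=\Z_p/a$, and the pieces in Corollary \ref{overZ} are the complexes $\LL\Omega^{q-a}_S\otimes^L\Z_p/a\,[a-1]$. These are the pieces of Morin's bifiltration on topological Hochschild homology \cite{Mor}. Thus Theorem \ref{main} contains both that result, $p$-adically, and \eqref{DM}. We do not determine the extensions between the graded pieces. We also do not know whether Theorem \ref{sharp} holds without the quasisyntomic hypotheses.
\end{remark}

We now outline the proof. As in \cite{DM}, we use quasisyntomic descent to turn motivic filtrations into Postnikov filtrations, but here we descend in the \emph{base}. The key point is that the coefficients become discrete over a quasiregular semiperfectoid base.

\begin{proposition}\label{evenintro}
If $B$ is quasiregular semiperfectoid, then $\TR^r(B;\Z_p)$ has homotopy only in even degrees, for every $r$.
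\end{proposition}

For $\TR$ in characteristic $p$, evenness is due to Darrell--Riggenbach \cite{DR}; see also \cite{DM}, and compare \cite{And} in mixed characteristic. We prove the proposition by a bar construction, with no need to pass to a cover. Combined with the computation of $\TR^r$ of a polynomial extension by Hesselholt--Madsen \cite{HM04}, it shows that for a polynomial algebra over such a $B$, the Postnikov filtration of $\D^q_r$ has the graded pieces required by Theorem \ref{main}. Descent and animation then give the general case.

Section \ref{algebra} constructs de Rham--Witt forms with coefficients. Section \ref{curves} proves Theorem \ref{main}(1) and Proposition \ref{evenintro}. Section \ref{proof} proves Theorem \ref{main}(2) and its corollaries. Section \ref{necessity} proves Theorem \ref{sharp}, using the class $v_1$.

\subsection*{Conventions}
We index homologically, and $D_{[a,b]}$ denotes the objects with homotopy in degrees $[a,b]$. Polynomial algebras are finitely generated. A functor is \emph{animated} if it is left Kan extended from polynomial algebras. Spectra, derived functors and their colimits are implicitly $p$-completed, and so are rings when we call them quasisyntomic. We write $T(S)=\mathrm{THH}(S;\Z_p)$, $\TR^r(S)=T(S)^{C_{p^{r-1}}}$, and $\T$ for the circle group. We abbreviate ``quasiregular semiperfectoid'' to qrsp, and let $\QQ$ be the category of $p$-torsion-free qrsp rings. We use freely that a quasisyntomic sheaf is determined by its values on qrsp rings \cite[Prop.~4.31]{BMS}.

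\section{Animated de Rham--Witt theory with coefficients}\label{algebra}

Let $A\to P$ be a map of $\Z_{(p)}$-algebras, and let $W_r\Omega^*_{P/A}$ be the relative de Rham--Witt complex of \cite{LZ}. Its differential is $W_r(A)$-linear. The construction below is a module version of the extension of Witt complexes along a ring map in \cite{HM04}.

\begin{definition}
An \emph{$FV$-module over $P/A$} is a sequence $M_r$ of differential graded $W_r\Omega^*_{P/A}$-modules, with $M_0=0$, together with additive graded maps $R,F\colon M_{r+1}\to M_r$ and $V\colon M_r\to M_{r+1}$. We require that $R$ commutes with $F$, $V$ and $d$, and that
\begin{gather*}
R(\omega m)=R\omega\, Rm,\qquad F(\omega m)=F\omega\,Fm,\qquad FV=p,\qquad FdV=d,\\
V(F\omega\cdot m)=\omega\,Vm,\qquad V(\omega\, Fm)=V\omega\cdot m .
\end{gather*}
A \emph{Witt module over $A$} is an $FV$-module over $A/A$ concentrated in degree $0$.
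\end{definition}

Since $dV(1)=0$, the axioms give $V(dm)=V(1\cdot FdVm)=d(V(1)\,Vm)=p\,dVm$.

\begin{construction}
For a Witt module $N$ over $A$, let $W_\bullet\Omega^*_{P/A}(N)$ be the universal $FV$-module over $P/A$ that receives a map from $N$ of $FV$-modules over $A/A$. It exists by generators and relations, is functorial in $P$, and preserves colimits in $N$.
\end{construction}

\begin{example}\label{unit}
A map from $W_\bullet(A)$ to an $FV$-module is a sequence of closed elements of degree $0$, compatible under $R$ and $F$. Multiplying them by forms extends the map uniquely to $W_\bullet\Omega^*_{P/A}$. Hence $W_r\Omega^j_{P/A}(W_\bullet(A))=W_r\Omega^j_{P/A}$.
\end{example}

Let $M'\to M$ be a map from an $FV$-module over $P'/A$ to one over $P'[x]/A$. Consider the elements of $M_r$ of the form
\begin{equation}\label{basic}
\begin{aligned}
&m[x]^l\quad(l\ge0),&&m[x]^{l-1}d[x]\quad(l\ge1),&&\text{with } m\in M'_r,\\
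&V^s(m[x]^l),&&dV^s(m[x]^l),&&\text{with } m\in M'_{r-s},\ 0<s<r,\ l\in I_p.
\end{aligned}
\end{equation}
For $P=A[x_1,\dots,x_h]$, we apply one of these operations for each variable in turn. This gives a map
\[
\Phi\colon\bigoplus_{\beta\in\mathcal I^j_r}N_{s(\beta)}\longrightarrow W_r\Omega^j_{P/A}(N).
\]
Here $\mathcal I^j_r$ is the set of sequences of $h$ operations of which exactly $j$ involve $d$, and $s(\beta)\le r$ is the length of the coefficient. Neither depends on $A$ or $N$. On each summand, $R$ acts by $R$ on the coefficient.

\begin{proposition}\label{structure}
The map $\Phi$ is an isomorphism for all $A$ and $N$.
\end{proposition}

\begin{proof}
\emph{Step 1: surjectivity.} Write $P=P'[x]$, $M'=W_\bullet\Omega^*_{P'/A}(N)$ and $M=W_\bullet\Omega^*_{P/A}(N)$. The image of $M'$ generates $M$. By induction on $h$, it suffices to show that the span $M''$ of the elements \eqref{basic} is an $FV$-submodule.

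First, $M''$ contains
\[
V^s(m[x]^l),\qquad dV^s(m[x]^l),\qquad V^s(m[x]^{l-1}d[x])
\]
for all $s$ and $l$. Indeed, if $s>0$ and $p\mid l$, then $[x]^l=F[x]^{l/p}$ and $[x]^{l-1}d[x]=F([x]^{l/p-1}d[x])$, so we may replace $(s,l,m)$ by $(s-1,l/p,Vm)$. If $s>0$ and $p\nmid l$, the Leibniz rule and $V^sd=p^sdV^s$ express the third element through elements of the first two kinds. If $s=0$, the Leibniz rule suffices. The axioms now show that $M''$ is stable under $R$, $F$, $V$ and $d$.

Let $f=cx^i$ with $c\in P'$. We have
\[
[f]\,V^s(y)=V^s([f]^{p^s}y),\qquad d[f]\cdot V^s(y)=V^s([f]^{p^s-1}d[f]\cdot y).
\]
Together with the Leibniz rule, these give $[f]M''\subset M''$. The elements $V^b[f]$ span $W_r(P)$, and $V^b[f]\cdot y=V^b([f]F^by)$. So $M''$ is stable under $W_r(P)$. As $W_r(P)$ generates the differential graded algebra $W_r\Omega^*_{P/A}$, we are done.

\emph{Step 2: $N=W_\bullet(A)$.} By the basis theorem \cite[Prop.~2.17]{LZ}, the target of $\Phi$ is, as a functor of $A$, a direct sum of functors $W_s(A)$. Both sides therefore preserve reflexive coequalizers of rings, and we may assume that $A$ is $p$-torsion-free. Then the source is $p$-torsion-free, so it suffices to prove injectivity after inverting $p$.

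We compose with the ghost map to $\prod_{0\le i<r}\Omega^*_{P/A}[1/p]$. On this product, $F$ is the shift, $V$ is $p$ times the opposite shift, and the differential is $p^{-i}d$ on the $i$-th factor. Take an element \eqref{basic} with parameters $(s,l)$, where $s=0$ in the first row. Its components with $i<s$ vanish. For $i\ge s$, its $i$-th component is a nonzero rational multiple of $m_{i-s}x^{lp^{i-s}}$ in the first column. In the second column, it is such a multiple of $m_{i-s}x^{lp^{i-s}-1}dx$, plus a form not involving $dx$. Each pair consisting of an index $i$ and an exponent of $x$ arises from exactly one $(s,l)$. By induction on $h$, the composite is an isomorphism after inverting $p$.

\emph{Step 3: general $N$.} Let $\E_A(s)$ be the free Witt module on a generator $\epsilon$ of length $s$. For $0\le c<s$, put $b=s-c-s'$. By the axioms, $\E_A(s)_{s'}$ is spanned by the elements $\alpha F^bR^c\epsilon$ for $b\ge0$ and $V^{-b}(\alpha R^c\epsilon)$ for $b<0$, where $\alpha\in W_{\min(s',s-c)}(A)$. The map $\E_A(s)\to W_\bullet(A[y])$ with $\epsilon\mapsto[y]$ sends them to $\alpha[y]^{p^b}$ and $V^{-b}(\alpha[y])$. By Step 2 this map is injective, and
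\begin{equation}\label{free}
\E_A(s)_{s'}=\bigoplus_{0\le c<s}W_{\min(s',s-c)}(A).
\end{equation}
For $N=\E_A(s)$, compose $\Phi$ with the induced map to $W_r\Omega^j_{P[y]/A[y]}$. The composite is injective by Step 2 over the base $A[y]$. So $\Phi$ is bijective for free Witt modules. Both sides preserve colimits in $N$, so it is bijective in general.
\end{proof}

\begin{construction}\label{derived}
Witt modules over $A$ are the left modules over the preadditive category $\E_A$ with objects $s\ge1$ and morphism groups \eqref{free}. For a polynomial $A$-algebra $P$, we have
\[
W_r\Omega^j_{P/A}(N)=\PP^j_{r,P/A}\otimes_{\E_A}N,
\]
where $\PP^j_{r,P/A}$ is the right module $s\mapsto W_r\Omega^j_{P/A}(\E_A(s))$. By Proposition \ref{structure}, this module is projective, and for every map $A\to A'$ we have
\begin{equation}\label{basechange}
\PP^j_{r,P/A}\otimes_{\E_A}\E_{A'}\cong\PP^j_{r,P\otimes_AA'/A'} .
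\end{equation}
Let $\LL\PP^j_{r,S/A}$ be its animation in $P$. For $N$ in the derived category $D(\E_A)$, we put
\[
\LL W_r\Omega^j_{S/A}(N):=\big(\LL\PP^j_{r,S/A}\otimes^L_{\E_A}N\big)^\wedge_p .
\]
By Example \ref{unit}, the choice $N=W_\bullet(A)$ gives the $p$-completed animated Langer--Zink forms $\LL W_r\Omega^j_{S/A}$. We drop the index $r$ to denote the limit over $R$.
\end{construction}

\section{Truncated polynomial rings and the filtration on $\TR^r$}\label{curves}

\begin{notation}\label{facts}
For a quasisyntomic ring $S$, the spectra $\TC^-(S)$ and $\TP(S)$ carry complete exhaustive motivic filtrations, which are quasisyntomic sheaves. The complex $\Z_p(n)(S)[2n]$ is the fiber of $\can-\varphi\colon\gr^n\TC^-(S)\to\gr^n\TP(S)$. Put $\N^i(S)=\gr^iT(S)[-2i]$. We use the following facts from \cite[Thm.~1.12, \S7]{BMS} and \cite[\S5]{AMMN}.
\begin{enumerate}
\item[(a)] The objects $\gr^n\TC^-$ and $\gr^n\TP$ have complete filtrations with graded pieces $\N^i[2n]$, for $i\ge n$ and $i\ge0$ respectively. The fiber of $\can$ between them is a finite extension of the $\N^i[2n-1]$ with $0\le i<n$.
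\item[(b)] We have $\N^i(S)\in D_{[-i,0]}$. If $S$ is $p$-torsion-free, then also $\N^i(S)/p\in D_{\le0}$.
\item[(c)] Over a perfectoid ring $A_0$, the complex $\N^i(S)$ has a finite filtration with graded pieces $\LL\Omega^j_{S/A_0}[-j]$ for $0\le j\le i$. For qrsp $S$, these are $p$-completely flat $S$-modules.
\item[(d)] The functors $\N^i$ and $\Z_p(n)$ are animated, and are extended in this way to all animated rings.
\end{enumerate}
\end{notation}

The following observation is taken from \cite[\S3]{DM}.

\begin{lemma}\label{odd}
If a spectrum $X$ has a complete exhaustive filtration with $\gr^nX\in D_{[2n-1,2n]}$ for all $n$, then $\Fil^nX=\tau_{\ge2n-1}X$.
\end{lemma}

\begin{proof}
By completeness, $\Fil^nX$ is $(2n-1)$-connective. By exhaustiveness, $X/\Fil^nX$ lies in $D_{\le2n-2}$.
\end{proof}

\begin{construction}[Weights]\label{weights}
Put $S_k=S[t]/t^k$ for $1\le k<\infty$, and $S_\infty=S[t]$. We recall the weight decomposition from \cite[\S7]{HM97}. The spectrum $T(S_k)$ is the sum over $w\ge0$ of the $\T$-spectra $T(S_k)_w=T(S)\otimes B^{\mathrm{cy}}_k[w]$, and $\varphi$ multiplies weights by $p$. For $0<w<k$ we have $B^{\mathrm{cy}}_k[w]\simeq(\T/C_w)_+$. In general, $B^{\mathrm{cy}}_k[w]$ is $2\lfloor(w-1)/k\rfloor$-connective.

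Let $\TC^-(S_k)_w$ and $\TP(S_k)_w$ be the homotopy fixed points and the Tate construction of $T(S_k)_w$. For a set $U$ of positive integers, put
\[
\TC(S_k)_U=\fib\Big(\prod_{w\in U}\TC^-(S_k)_w\xrightarrow{\ \can-\varphi\ }\prod_{w\in U}\TP(S_k)_w\Big),
\]
where the components of $\varphi$ that leave $U$ are dropped.

Suppose that $S$ is qrsp. The complex $\LL\Omega^j_{\Z[t]/t^k}[-j]$ is represented by free abelian groups in degrees $0$ and $-1$. So (c) and the K\"unneth formula give $\N^i(S_k)\in D_{[-1,0]}$. By (a) and Lemma \ref{odd}, the motivic filtrations on $\TC^-(S_k)$ and $\TP(S_k)$ are given by $\tau_{\ge2n-1}$. In particular, they respect weights. We define $\Fil^n\TC(S_k)_U$ by applying $\tau_{\ge2n-1}$ to each factor in the formula above.

The filtered factors are natural retracts of sheaves, so they extend by descent to all quasisyntomic $S$. For finite $U$, removing the largest weight repeatedly shows the following.
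\begin{itemize}
\item[$(*)$] The object $\gr^n\TC(S_k)_U$ is a finite extension of natural retracts of the fiber of $\can\colon\gr^n\TC^-(S_k)\to\gr^n\TP(S_k)$.
\end{itemize}
By (a) and (d), this functor of $S$ is animated, and we extend it accordingly to all animated rings. We define
\[
\D^q_r(S):=\gr^{q+1}\TC(S[t])_{\{1,p,\dots,p^{r-1}\}}[-q-1].
\]
The restriction $R\colon\D^q_{r+1}\to\D^q_r$ drops the top weight. For quasisyntomic $S$, $(*)$ and (b) give $\D^q_r(S)\in D_{[0,q]}$. If $S$ is also $p$-torsion-free, they give $\D^q_r(S)/p\in D_{\le q}$.
\end{construction}

The next proposition implies Theorem \ref{main}(1), by taking limits.

\begin{proposition}\label{pro}
For every animated ring $S$ and every $n\ge1$, there is a natural isomorphism of pro-objects
\[
\big\{\fib\big(\Z_p(n)(S_k)\to\Z_p(n)(S)\big)[n]\big\}_k\simeq\Big\{\prod_{e\in I_p}\D^{n-1}_{r(e,m)}(S)\Big\}_m ,
\]
where $r(e,m)$ is the number of $s\ge0$ with $ep^s\le m$.
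\end{proposition}

\begin{proof}
Let $X_k$ be the $k$-th term on the left. Suppose first that $S$ is qrsp. The connectivity of $T(S_k)_w$ tends to infinity with $w$, so the weight decompositions of $\TC^-(S_k)$ and $\TP(S_k)$ are products. Hence $X_k=\gr^n\TC(S_k)_{[1,\infty)}[-n]$.

For $w>nk$, the fiber $\Sigma(T(S_k)_w)_{h\T}$ of $\can$ is $(2n+1)$-connective. So $\can$ is an isomorphism on $\gr^n=\tau_{[2n-1,2n]}$ in these weights. Since $\varphi$ raises weights, it follows that
\[
X_k\simeq\gr^n\TC(S_k)_{[1,m]}[-n]\qquad\text{for }m\ge nk .
\]
By descent and (d), this holds for all animated $S$.

Put $Y_m=\gr^n\TC(S[t])_{[1,m]}[-n]$. The map $S[t]\to S_k$ is an isomorphism on $T$ in weights $w<k$. We obtain maps $Y_{nk}\to X_k\to Y_{k-1}$ whose composites are the transition maps of the two towers. So the towers are pro-isomorphic.

Finally, $Y_m$ is the product over $e\in I_p$ of its parts of weights $ep^s\le m$. The substitution $t\mapsto t^e$ induces the $e$-fold covering $\T/C_{p^s}\to\T/C_{ep^s}$, which is a $p$-adic equivalence. It therefore identifies $\D^{n-1}_{r(e,m)}(S)$ with the $e$-th factor.
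\end{proof}

\begin{construction}[The filtration on $\TR^r$]
For $w\ge1$ we have $\TC^-(S[t])_w\simeq\Sigma T(S)^{hC_w}$ and $\TP(S[t])_w\simeq\Sigma T(S)^{tC_w}$, and $\varphi$ is induced by the Frobenius of $T(S)$. So the formula \cite[Thm.~II.4.10]{NS} for genuine fixed points gives the identification
\[
\TC(S[t])_{\{1,p,\dots,p^{r-1}\}}\simeq\Sigma\TR^r(S),
\]
compatibly with $R$; compare \cite{Hes96,McC}. For quasisyntomic $S$, we obtain a complete filtration on $\TR^r(S)$, which is a sheaf in $S$, such that
\[
\Fil^0\TR^r(S)=\TR^r(S),\qquad\gr^q\TR^r(S)=\D^q_r(S)[q].
\]
In particular, $\Fil^q\TR^r(S)$ is $q$-connective.
\end{construction}

\begin{proposition}\label{conn}
Let $A_0$ be perfectoid, and let $S$ be an animated $A_0$-algebra such that $A_0\to\pi_0S$ is surjective. Then $\D^q_r(S[x_1,\dots,x_h])$ is $(q-h)$-connective.
\end{proposition}

\begin{proof}
\emph{The case $S=A_0$.} Since $\D^q_r$ is connective, we may assume $q\ge h$. Put $n=q+1$ and $B=A_0[x_1,\dots,x_h,t]$, which is smooth of dimension $h+1\le n$ over $A_0$. By \cite[Thms.~13.1, 15.3]{BS}, the Frobenius identifies $\N^i(B)$ with the truncation $\tau_{\ge-i}$ of the twisted Hodge--Tate complex of $B$. That complex lies in $D_{[-h-1,0]}$, so the truncation does nothing for $i\ge n$. The Nygaard and Hodge--Tate filtrations are complete. Hence $\varphi\colon\gr^n\TC^-(B)\to\gr^n\TP(B)$ is an isomorphism between $(2n-h-1)$-connective objects.

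The same then holds for its retracts $\gr^n\TC^-(B)_w\to\gr^n\TP(B)_{pw}$. As $\gr^n\TP(B)_1=0$, the projection
\[
\gr^n\TC(B)_{\{1,p,\dots,p^{r-1}\}}\to\gr^n\TC^-(B)_{p^{r-1}}
\]
is an isomorphism. Shifting by $-n$ gives the claim.

\emph{The case of a derived quotient $S=A_0/\!\!/(f_1,\dots,f_m)$.} Each $A_0/\!\!/f_i=A_0\otimes^L_{A_0[y]}A_0$ is the realization of a bar construction whose $\nu$-th term is polynomial in $\nu$ variables over $A_0$. So $S$ is the realization of an $m$-fold simplicial ring whose terms of total degree $\nu$ are polynomial in $\nu$ variables. The functor $\D^q_r$ commutes with this realization. The $\nu$-th graded piece of the skeletal filtration is a sum of retracts of $\D^q_r(P)[\nu]$, with $P$ polynomial in $h+\nu$ variables over $A_0$. It is $(q-h)$-connective by the first case.

\emph{The general case.} Consider the closure of these derived quotients under sifted colimits. The claim holds on this class. The class is closed under finite coproducts, since the derived quotients are, and hence under all colimits. It contains $A_0/\!\!/0$, the free algebra on a generator of degree $1$. So it contains its suspensions, the free algebras on generators of higher degree. Every $S$ as in the statement is obtained from a filtered colimit of derived quotients by attaching cells along such free algebras. Thus $S$ lies in the class.
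\end{proof}

The following corollary includes Proposition \ref{evenintro}.

\begin{corollary}\label{even}
Let $B$ be qrsp. Then $\TR^r(B)$ is even, and
\[
\Fil^q\TR^r(B)=\tau_{\ge2q}\TR^r(B),\qquad\Fil^q\TR^r(B[x])=\tau_{\ge2q-1}\TR^r(B[x]).
\]
In particular, $\D^q_r(B)=\TR^r_{2q}(B)[q]$. These groups are $p$-torsion-free if $B\in\QQ$.
\end{corollary}

\begin{proof}
The ring $B$ is a quotient of a perfectoid ring. Proposition \ref{conn} and the bounds in Construction \ref{weights} give $\gr^q\TR^r(B)\in D_{[2q,2q]}$ and $\gr^q\TR^r(B[x])\in D_{[2q-1,2q]}$. Now apply Lemma \ref{odd}. Torsion-freeness follows from $\D^q_r(B)/p\in D_{\le q}$.
\end{proof}

By the corollary, the operators $F$ and $V$ on $\TR^\bullet$ preserve the filtration on qrsp rings. By descent and animation, they act on $\D^q_\bullet(S)$ for all $S$. As in \cite{DM}, these are the Frobenius and Verschiebung on curves.

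\section{Proof of the main result}\label{proof}

\begin{construction}[Curves as a complex of Witt modules]\label{coeff}
For $B\in\QQ$, the groups $\TR^s_{2a}(B)$ form a Witt module over $B$, since $\TR^s_0(B)=W_s(B)$ \cite[Thm.~F]{HM97}. We put $\D^a_\bullet(B)=\TR^\bullet_{2a}(B)[a]$. For a polynomial $\Z_{(p)}$-algebra $A$, we put
\[
\D^a_\bullet(A)=\varprojlim_{A\to B,\ B\in\QQ}\D^a_\bullet(B)\in D(\E_A).
\]
A general $\Z_{(p)}$-algebra $A$ is canonically a sifted colimit, in animated rings, of polynomial algebras $A_i$. Witt vectors of finite length preserve such colimits, so \eqref{free} gives $\colim\E_{A_i}\simeq\E_A$. Hence $\D^a_\bullet(A):=\colim\D^a_\bullet(A_i)$ is an object of $D(\E_A)$.

By descent and animation, its term of length $s$ is $\D^a_s(A)$, with the operators $R,F,V$ defined above. Moreover, $\D^0_\bullet(A)$ is the $p$-completion of $W_\bullet(A)$.
\end{construction}

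We use two standard facts about $\TR$.

First, the groups $\TR^r_*(P)$ form a Witt complex over $P$. In particular, the relations $FV=p$, $FdV=d+(p-1)\eta$ and $dd=\eta d$ hold, where $\eta=d\log[-1]$, and there is a canonical map from the absolute de Rham--Witt complex of $P$. The Langer--Zink complex of $P$ over $B$ is the quotient of the absolute one by the differential graded ideal generated by $W_r\Omega^1_B$. For these statements see \cite[\S1]{Hes96} and the introduction of \cite{Hes15}.

Second, for a $\Z_{(p)}$-algebra $S$, the operations \eqref{basic} define a natural equivalence
\begin{equation}\label{HM}
\bigoplus_{l\ge0}\TR^r(S)\oplus\bigoplus_{l\ge1}\Sigma\TR^r(S)\oplus\bigoplus_{0<s<r,\ l\in I_p}\big(\TR^{r-s}(S)\oplus\Sigma\TR^{r-s}(S)\big)\xrightarrow{\ \sim\ }\TR^r(S[x]).
\end{equation}
This is \cite[Thm.~C, \S3]{HM04}. For all primes, including $2$, see \cite[\S2]{Hes09}. The version for $S[x^{\pm1}]$ given there implies \eqref{HM}, because the cyclic bar constructions of $\mathbf N$ and $\Z$ agree in positive weights.

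\begin{lemma}\label{filteredHM}
Let $S$ be $p$-torsion-free and quasisyntomic. Then \eqref{HM} refines to an equivalence of filtered spectra, where a summand $\Sigma\TR^s(S)$ is filtered by $\Sigma\Fil^{*-1}\TR^s(S)$.
\end{lemma}

\begin{proof}
For $S\in\QQ$, apply $\tau_{\ge2q-1}$ to \eqref{HM} and use Corollary \ref{even}. The truncation commutes with the completed sum because the homotopy groups are $p$-torsion-free.

It remains to see that both filtered objects are quasisyntomic sheaves in $S$. This is clear on the right. On the left, the filtration is complete because $\Fil^q$ is $q$-connective. Each graded piece is a completed sum of sheaves that are uniformly bounded above modulo $p$, and such sums commute with totalizations.
\end{proof}

\begin{proposition}\label{local}
Let $B\in\QQ$, and let $P$ be a polynomial $B$-algebra. There are isomorphisms
\[
W_r\Omega^{q-a}_{P/B}\big(\TR^\bullet_{2a}(B)\big)^\wedge_p\cong\pi_a\D^q_r(P),\qquad0\le a\le q,
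\]
natural in $B\to P$ and compatible with $R$, $F$ and $V$.
\end{proposition}

\begin{proof}
By Corollary \ref{even}, $\TR^r_*(B)$ is even. So $\eta=0$, the map $W_r\Omega^1_B\to\TR^r_1(B)$ is zero, and $d$ vanishes on $\TR^r_*(B)$. Hence $\TR^\bullet_*(P)$ is an $FV$-module over $P/B$, and after a shift of grading it receives a map from each Witt module $\TR^\bullet_{2a}(B)$. The universal property gives natural maps
\[
\mu_{a,j}\colon W_r\Omega^j_{P/B}\big(\TR^\bullet_{2a}(B)\big)^\wedge_p\to\TR^r_{2a+j}(P),
\]
which commute with $R$, $F$ and $V$. The groups being completed are $p$-torsion-free by Proposition \ref{structure}, so their derived and classical completions agree.

Applying Lemma \ref{filteredHM} once for each variable, we get
\[
\Fil^q\TR^r(P)\simeq\bigoplus_j\bigoplus_{\beta\in\mathcal I^j_r}\Sigma^j\tau_{\ge2(q-j)}\TR^{s(\beta)}(B).
\]
For $q=0$, this decomposition is given by the same formulas as $\Phi$. So Proposition \ref{structure} shows that $\bigoplus\mu_{a,j}$ is an isomorphism onto $\TR^r_*(P)$. It also shows that $\pi_*\Fil^q\TR^r(P)\to\TR^r_*(P)$ is injective, and that its image is the sum of the images of the $\mu_{a,j}$ with $a+j\ge q$.

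These descriptions do not involve the choice of coordinates. Thus $\mu_{a,q-a}$ induces a natural isomorphism onto $\pi_{a+q}\gr^q\TR^r(P)=\pi_a\D^q_r(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose first that $A$ is polynomial over $\Z_{(p)}$ and that $S=P$ is polynomial over $A$. Define
\[
G^a=\varprojlim_{A\to B,\ B\in\QQ}\tau_{\ge a}\D^q_r(P\otimes_AB).
\]
Then $G^{q+1}=0$, and $G^0=\D^q_r(P)$ by descent. By Proposition \ref{local} and \eqref{basechange},
\[
G^a/G^{a+1}\simeq\varprojlim_B\big(\PP^{q-a}_{r,P/A}\otimes_{\E_A}\D^a_\bullet(B)\big)^\wedge_p .
\]
There is a natural map from $(\PP^{q-a}_{r,P/A}\otimes^L_{\E_A}\D^a_\bullet(A))^\wedge_p$ to this limit. By Proposition \ref{structure}, it is the descent map for the functor $B\mapsto\bigoplus_\beta\D^a_{s(\beta)}(B)$. This functor is a sheaf on $p$-torsion-free quasisyntomic rings, as in the proof of Lemma \ref{filteredHM}. So the map is an isomorphism, which proves the theorem for such pairs $A\to P$.

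These pairs are compact projective generators of the $\infty$-category of maps of animated $\Z_{(p)}$-algebras. Hence a general $A\to S$ is canonically a sifted colimit of such pairs $A_i\to P_i$. We have $\D^q_r(S)=\colim\D^q_r(P_i)$, and we define $G^a$ as the colimit of the filtrations just constructed.

A relative tensor product commutes with sifted colimits in its three variables simultaneously. Writing $\PP_i=\PP^{q-a}_{r,P_i/A_i}$, we therefore get
\[
G^a/G^{a+1}\simeq\colim_i\big(\PP_i\otimes^L_{\E_{A_i}}\D^a_\bullet(A_i)\big)\simeq\big(\colim_i\PP_i\big)\otimes^L_{\E_A}\D^a_\bullet(A).
\]
In the same way, $\colim\PP_i\simeq\colim(\PP_i\otimes_{\E_{A_i}}\E_A)$. By \eqref{basechange}, this is $\colim\PP^{q-a}_{r,P_i\otimes_{A_i}A/A}$. The $P_i\otimes_{A_i}A$ are polynomial $A$-algebras with colimit $S$, so this colimit is $\LL\PP^{q-a}_{r,S/A}$. This gives the stated graded pieces.

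Every step is compatible with $R$, $F$ and $V$. The description of $G^0/G^1$ follows from Construction \ref{coeff} and Example \ref{unit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{overZ}]
We must show that $\D^a_s(\Z_{(p)})\simeq M^a_s[a-1]$ for $a\ge1$. The Nygaard graded pieces $\N^i(\Z[t])$ lie in $D_{[-2,0]}$ by \cite[\S5.5]{BL}. So $(*)$ gives $\gr^a\TR^s(\Z)\in D_{[2a-2,2a]}$, and the motivic spectral sequence degenerates for degree reasons.

By \cite[Thm.~B]{AGH}, $\TR^s_{2a}(\Z)=0$ for $a\ge1$. In addition, $\gr^1\TR^s(\Z)$ is $1$-connective. Hence for $a\ge1$, the spectrum $\gr^a\TR^s(\Z)$ is concentrated in degree $2a-1$, where it equals $M^a_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{perfect}]
For a perfect ring $A$, one has $\TR^s_*(A)=W_s(A)[\sigma_s]$ with $|\sigma_s|=2$, and $R\sigma_{s+1}$ is $p\sigma_s$ times a unit. This is \cite[Thm.~5.5]{HM97} for fields, and follows in general from the formulas of \cite[\S6]{BMS}.

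So for $a\ge1$ we have $\D^a_\bullet(A)=N[a]$, where $N$ is a Witt module such that $R^r\colon N_{s+r}\to N_s$ vanishes for all $s\le r$. By Proposition \ref{structure}, the map $R^r\colon W_{2r}\Omega^j_{P/A}(N)\to W_r\Omega^j_{P/A}(N)$ is zero for every polynomial $A$-algebra $P$. Its animation is therefore null.

The fiber of $\gamma$ has $q$ graded pieces of this kind. So the composite of $q$ successive restrictions, each halving the length, is null on it. Taking $A=\F_p$ and using Theorem \ref{main}(1) gives \eqref{DM}.
\end{proof}

\section{Necessity of the hypotheses}\label{necessity}

Let $v_1\in\pi_{2p-2}(\mathbb S/p)$ be Adams's class. In a complex oriented ring, its image is, up to a unit, the coefficient of $X^p$ in the $p$-series modulo $p$. The formula for $v_1$ over a perfectoid ring used below is well known; compare \cite{BM}.

\begin{lemma}\label{v1}
Let $S$ be a qrsp algebra over a $p$-torsion-free perfectoid ring $A_0$. If $v_1$ maps to zero in $\pi_{2p-2}(T(S)^{hC_p}/p)$, then $p=0$ in $S$.
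\end{lemma}

\begin{proof}
By \cite[Props.~6.2, 6.3]{BMS}, $\pi_*\TC^-(A_0)=A_{\inf}[u,z]/(uz-\xi)$. Here $|u|=2$, the class $z$ of degree $-2$ is the Euler class, and $\xi$ generates the kernel of $A_{\inf}\to A_0$. The same results show that $[p](z)$ is a unit times $\varphi(\xi)z$, which is congruent to $\xi^pz$ modulo $p$.

We first compute $v_1$. Modulo $p$, write $v_1=cu^{p-1}$ with $c\in A_0^\flat$. The $p$-series has the form $v_1X^pg_1(X)+X^{p^2}g_2(X)$ with $g_1(0)=1$. Substituting $X=z$ shows that $c\,\xi^{p-1}$ is congruent to a unit times $\xi^p$ modulo $\xi^{p^2-1}$. Now $p^2-1>p$, and $\xi$ is a nonzerodivisor in the Jacobson radical of $A_0^\flat$. Hence $v_1$ is a unit times $\xi u^{p-1}$.

The spectrum $\TC^-(S)$ is even, and $T(S)^{hC_p}$ is the cofiber of $[p](z)$ on it. So the hypothesis means that
\[
\xi u^{p-1}=p\,y+\xi^pz\,y'
\]
for some $y\in\pi_{2p-2}\TC^-(S)$ and $y'\in\pi_{2p}\TC^-(S)$. The last term equals $\xi u^{p-1}\cdot z^py'$, and $1-z^py'$ is a unit by Nygaard completeness. After rescaling $y$, we have $\xi u^{p-1}=py$. Since $\xi$ maps to zero in $S$, the image $\bar y$ of $y$ in $M=\pi_{2p-2}T(S)$ satisfies $p\bar y=0$.

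Let $\mathfrak m$ be a maximal ideal of $S$. Its residue field $\kappa$ is perfect of characteristic $p$. The ring $\pi_*\TC^-(\kappa)$ is $p$-torsion-free, and in it $\xi$ is $p$ times a unit. So $y$ maps to a unit times $u^{p-1}$, and $\bar y$ has nonzero image in $\pi_{2p-2}T(\kappa)$. Thus $\bar y\notin\mathfrak mM$.

By Notation \ref{facts}(c), $M/p^2$ is flat over $S/p^2$. So $p\bar y=0$ implies $\bar y\in J\cdot M/p^2$, where $J$ is the annihilator of $p$ in $S/p^2$. Hence $J$ lies in no maximal ideal. Therefore $p\in p^2S$, and $p=0$ because $S$ is $p$-complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Put $q=p-1$. By naturality, the composite
\[
\D^q(\Z_{(p)})\to\D^q(S)\xrightarrow{\ \gamma\ }\LL W\Omega^q_{S/A}
\]
factors through $\LL W\Omega^q_{A/A}=0$. As $\gamma$ is an isomorphism, the first map is null. Choose a quasisyntomic cover $S\to S'$ such that $S'$ is qrsp and receives a map from a $p$-torsion-free perfectoid ring. Then $\D^q(\Z_{(p)})\to\D^q_2(S')$ is null.

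Give $\TR(\Z_{(p)})=\varprojlim_r\TR^r(\Z_{(p)})$ the limit filtration. By Construction \ref{weights}, the reduction modulo $p$ of $\TR(\Z_{(p)})/\Fil^q$ lies in $D_{\le2q-2}$. So the image of $v_1$ lifts to $\Fil^q/p$, and gives a class in $\pi_q(\D^q(\Z_{(p)})/p)$. By Corollary \ref{even},
\[
\pi_q(\D^q_2(S')/p)=\pi_{2q}(\TR^2(S')/p),
\]
and our class maps to the image of $v_1$ in this group. That image is therefore zero, and so is its image in $\pi_{2q}(T(S')^{hC_p}/p)$. Lemma \ref{v1} gives $p=0$ in $S'$. Since $S/p^2\to S'/p^2$ is faithfully flat and $S$ is $p$-complete, $p=0$ in $S$.

(2) Corollary \ref{perfect} gives one direction. Conversely, take $S=A$. Then $\D^q(A)=0$ for $q\ge1$, and $A$ is an $\F_p$-algebra by (1). By Corollary \ref{perfect} over $\F_p$, we get $\LL W\Omega^q_{A/\F_p}=0$ for $q\ge1$. Consider the fiber sequences
\[
\LL W\Omega^{q-1}_{A/\F_p}/F\to\LL W\Omega^q_{A/\F_p}/V\to\LL\Omega^q_{A/\F_p}
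\]
of \cite[\S2]{DM}, which animate \cite[I, Prop.~3.18]{Ill}. For $q=1$ and $q=2$, they give
\[
\LL_{A/\F_p}\simeq\mathrm{cofib}\big(F\colon W(A)\to W(A)\big)[1],\qquad\LL\Omega^2_{A/\F_p}=0 .
\]
The cotangent complex has Tor-amplitude in $[0,1]$, and by the first formula it is $1$-connective. So it equals $M[1]$ for a flat $A$-module $M$. In particular, $F$ is injective on $W(A)$, and $A$ is reduced.

The second formula says that $\Gamma^2M=0$. Write $M$ as a filtered colimit of finite free modules, and represent an element of $M$ by a vector $(c_1,\dots,c_\nu)$. Its divided square vanishes at some later stage. At that stage all coordinates have square zero, so they vanish. Thus $M=0$. Hence $F$ is bijective on $W(A)$, and $A$ is perfect.
\end{proof}

\end{document}
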